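\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Skew standard Young tableaux via random weights]{Asymptotics for skew standard Young tableaux via randomly weighted Jucys--Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dousse and F\'eray which expands, to any order, the number $f^{\la/\mu}$ of standard Young tableaux of skew shape $\la/\mu$. The proof applies to all diagrams, balanced or not, and gives an explicit remainder. It also gives their upper bounds on $f^{\la/\mu}$, with no restriction on $|\mu|$.

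No character estimate is quoted. Instead, we prove in about a page a stronger form of the F\'eray--\'Sniady bound, by averaging a product of Jucys--Murphy elements with random complex weights.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{Background}
Let $\la\vdash n$ and $\mu\vdash k$ be Young diagrams with $1\le k\le n$. We write $f^\la$ and $f^{\la/\mu}$ for the numbers of standard Young tableaux of shapes $\la$ and $\la/\mu$, the latter being $0$ unless $\mu\subseteq\la$. The hook-length formula makes $f^\la$ easy to estimate. It is therefore convenient to study $f^{\la/\mu}$ through the ratio
\[
A_{\la/\mu}:=k!\,\frac{f^{\la/\mu}}{f^\la f^\mu}.
\]
As a function of $\mu$, this is the density, with respect to the Plancherel measure, of the shape filled by $1,\dots,k$ in a uniform random standard tableau of shape $\la$.

Fix a constant $L$, and call a diagram of size $m$ \emph{balanced} if it has at most $L\sqrt m$ rows and at most $L\sqrt m$ columns. For fixed $\mu$ and large balanced $\la$, results of Kerov and of Stanley \cite{Stanley} show that $A_{\la/\mu}$ tends to $1$. Shapes with $k$ of order $n$ were studied by Morales, Pak and Panova \cite{MPP}. Dousse and F\'eray \cite{DF} treated the range in between, and obtained a full asymptotic expansion when $k=o(n^{1/3})$. The purpose of this note is to give a simpler proof of their theorem.

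\subsection*{Results}
For $\si\in S_m$, let $\ell_T(\si)$ be the least number of transpositions whose product is $\si$. It equals $m$ minus the number of cycles of $\si$, fixed points included. For $\nu\vdash m$, let $V^\nu$ be the corresponding complex irreducible representation of $S_m$, of dimension $f^\nu$, and let $\chi^\nu$ be its character. We regard $S_k$ as the subgroup of $S_n$ fixing $k+1,\dots,n$. This does not change $\ell_T$.

\begin{theorem}[Dousse--F\'eray {\cite[Theorem 1]{DF}}]\label{th:expansion}
Fix an integer $r\ge0$. If $\la\vdash n$ and $\mu\vdash k$ are balanced and $k=o(n^{1/3})$, then, as $n\to\infty$,
\[
A_{\la/\mu}=\sum_{\substack{\si\in S_k\\ \ell_T(\si)\le r}}\frac{\chi^\la(\si)}{f^\la}\frac{\chi^\mu(\si)}{f^\mu}
+\cO\Big(\big(k^{3/2}n^{-1/2}\big)^{r+1}\Big).
\]
\end{theorem}

The same argument bounds $A_{\la/\mu}$ for every $k$. Throughout, we put $C:=128e^2$.

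\begin{theorem}\label{th:upper}
If $\la\vdash n$ and $\mu\vdash k$ are balanced and $1\le k\le n$, then
\[
A_{\la/\mu}\le\exp\big(CL^2k^{3/2}n^{-1/2}\big).
\]
\end{theorem}

A bound of this form is \cite[Theorem 4]{DF} when $k$ is below a constant multiple of $n^{1/2}$. Above that threshold, Theorem~\ref{th:upper} gives $A_{\la/\mu}\le e^{\cO(k)}$, and so implies the bound $e^{k(\log(k^2/n)+\cO(1))}$ of \cite[Theorem 5]{DF}. In the full range it is the upper bound of \cite[Conjecture 6]{DF}, for which the credit goes to Teyssier \cite{River}.

Both theorems are special cases of a non-asymptotic statement about arbitrary diagrams.

\begin{theorem}\label{th:general}
Let $1\le k\le n$. Suppose that $\la\vdash n$ has at most $\alpha$ rows and at most $\alpha$ columns, and that $\mu\vdash k$ has at most $\beta$ rows and at most $\beta$ columns. Put $z:=Ck\alpha\beta/n$. Then $A_{\la/\mu}\le e^z$, and for every integer $r\ge0$,
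\[
\Bigg|A_{\la/\mu}-\sum_{\substack{\si\in S_k\\ \ell_T(\si)\le r}}\frac{\chi^\la(\si)}{f^\la}\frac{\chi^\mu(\si)}{f^\mu}\Bigg|
\le\frac{z^{r+1}}{(r+1)!}\,e^z .
\]
\end{theorem}

When $k\alpha\beta=o(n)$, the displayed inequality gives the general expansion \cite[Theorem 7]{DF}. The inequality $A_{\la/\mu}\le e^z$ is \cite[Theorem 8]{DF}, without the hypothesis that $k\alpha/n$ be small. Thus all the asymptotic theorems of \cite{DF} are recovered.

The heart of the proof is the following estimate.

\begin{theorem}\label{th:char}
If $\nu\vdash m$ has at most $\gamma$ rows and at most $\gamma$ columns, then for every $\si\in S_m$,
\[
\left|\frac{\chi^\nu(\si)}{f^\nu}\right|\le\left(\frac{16e\,\gamma}{m}\right)^{\ell_T(\si)}.
\]
\end{theorem}

\subsection*{Method}
Following Stanley \cite{Stanley} and Dousse and F\'eray \cite{DF}, we write $A_{\la/\mu}$ as a sum of products of characters and bound it term by term. The difficulty in this approach lies in the character estimate, and that is the step we simplify.

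The proof in \cite{DF} quotes the main theorem of F\'eray and \'Sniady \cite{FS}. In the notation of Theorem~\ref{th:char}, it says that for some absolute constant $a$,
\begin{equation}\label{eq:FS}
\left|\frac{\chi^\nu(\si)}{f^\nu}\right|\le\left(\frac{a\max(\gamma,\ell_T(\si))}{m}\right)^{\ell_T(\si)}.
\end{equation}
This is obtained by first proving Stanley's character formula, a signed sum over colored factorizations of $\si$, and then estimating that sum. The maximum in \eqref{eq:FS} also obliges one to treat several ranges of $\ell_T(\si)$ separately.

For balanced diagrams, Moore and Russell conjectured that $\ell_T(\si)$ can be dropped from the maximum. After partial results in \cite{RS,FS,Thick}, this was recently proved by Teyssier \cite{River}, in the form
\begin{equation}\label{eq:T}
\left|\frac{\chi^\nu(\si)}{f^\nu}\right|\le\left(\frac{5\delta s^2}{m^2}\right)^{\ell_T(\si)}.
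\end{equation}
Here $\nu$ is arbitrary, $s$ is its largest hook length and $\delta$ is the length of its diagonal. His proof applies the Murnaghan--Nakayama rule with a carefully chosen order of the ribbons. It uses a correlation inequality of Chan and Pak for skew tableaux and an identity of Stanley for rectangles.

Take $\gamma$ as small as possible. Then $\gamma\le s$, and $m\le\delta s$ because the $\delta$ diagonal hooks cover $\nu$. Hence Theorem~\ref{th:char} implies both \eqref{eq:FS} and \eqref{eq:T}, up to the value of the constant. We have not found it in the literature in this generality.

Our proof uses no formula for general character values. The Jucys--Murphy element $\sum_{y\ne x}(x\;y)$ has norm at most $\gamma$ on $V^\nu$. In its $d$-th power, the terms with distinct indices $y$ are cycles of length $d+1$. This link with characters underlies the work of Biane \cite{Biane} on permutations of bounded length. For long permutations, the obstacle is the terms with a repeated index. We give each $y$ a random complex weight for which these terms average to exactly zero, at the cost of a constant per factor.

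This way of extracting the multilinear part of a polynomial comes from complex analysis: it is the proof of Lemma~1 in Ortega-Cerd\`a, Ouna\"{\i}es and Seip \cite{OOS}. We replace their weights by ones whose joint density is a classical Riesz product. Our contribution is to combine this device with the norm bound for Jucys--Murphy elements.

\section{Proofs of the asymptotic estimates}

\subsection{Preliminaries}
We use three textbook facts. The \emph{content} of a box is its column index minus its row index.
\begin{itemize}
\item The characters $\chi^\nu$, $\nu\vdash m$, are real and orthonormal for the uniform probability measure on $S_m$ \cite[Section I.7]{Macdonald}.
\item (Branching rule.) The restriction of $V^\nu$ to $S_{m-1}$ is the direct sum of the $V^\eta$, where $\eta$ runs over the diagrams obtained by removing one box from $\nu$ \cite[Section 2.8]{Sagan}.
\item The sum $T_m$ of all transpositions of $S_m$ acts on $V^\nu$ as a scalar, equal to the sum of the contents of the boxes of $\nu$. This is Schur's lemma together with Frobenius' formula for the character of a transposition \cite[Section I.7, Example 7]{Macdonald}.
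\end{itemize}

The only lemma we need is a weighted form of the classical description of the spectrum of Jucys--Murphy elements \cite{Jucys,Murphy}. Let $\nu\vdash m$ have at most $\gamma$ rows and at most $\gamma$ columns. Equip $V^\nu$ with an $S_m$-invariant Hermitian inner product, and write $\|X\|$ for the operator norm of $X\in\CC[S_m]$ on $V^\nu$. Extending $\chi^\nu$ linearly, we have $|\chi^\nu(X)|\le f^\nu\|X\|$.

\begin{lemma}\label{lem:norm}
Let $x\in\{1,\dots,m\}$ and $B\subseteq\{1,\dots,m\}\setminus\{x\}$. For $w\in\CC^B$, put
\[
X_x(w):=\sum_{y\in B}w_y\,(x\;y).
\]
If $|w_y|\le1$ for all $y\in B$, then $\|X_x(w)\|\le4\gamma$.
\end{lemma}

\begin{proof}
Suppose first that $w\in\{0,1\}^B$, with $q-1$ coordinates equal to $1$. Then $X_x(w)$ is conjugate by a permutation to
\[
(1\;q)+\dots+(q-1\;\,q)=T_q-T_{q-1}.
\]
Decompose $V^\nu$ into irreducibles under $S_q$, and each of these under $S_{q-1}$. By the last two facts above, $T_q-T_{q-1}$ acts on every resulting summand as the content of a box of $\nu$. Its eigenvalues therefore lie in $[-\gamma,\gamma]$. It is self-adjoint, because transpositions act as unitary involutions. Hence $\|X_x(w)\|\le\gamma$.

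A vector $w\in\{-1,1\}^B$ is a difference of two vectors in $\{0,1\}^B$, so it satisfies $\|X_x(w)\|\le2\gamma$. By convexity, the same bound holds for all $w\in[-1,1]^B$. Splitting a complex $w$ into real and imaginary parts finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:char}}
We may assume that $\ell:=\ell_T(\si)\ge1$. Let $d_1+1,\dots,d_p+1$ be the lengths of the cycles of $\si$ other than its fixed points. Then $d_1+\dots+d_p=\ell$ and $2p\le\ell+p\le m$. The set $B:=\{p+1,\dots,m\}$ thus has $N\ge\max(\ell,m/2)$ elements.

Let $(\theta_y)_{y\in B}$ be independent random angles with density $(1+\cos\theta)/(2\pi)$ on $[0,2\pi]$, and put $w_y:=e^{\mathrm{i}\theta_y}$. Then
\begin{equation}\label{eq:moments}
|w_y|=1,\qquad \EE[w_y]=\tfrac12,\qquad \EE[w_y^j]=0\quad\text{for all }j\ge2.
\end{equation}
Let $(x_1,\dots,x_\ell)$ be the sequence made of $d_1$ copies of $1$, then $d_2$ copies of $2$, and so on. Consider the product
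\[
P:=X_1(w)^{d_1}\cdots X_p(w)^{d_p}
=\sum_{y_1,\dots,y_\ell\in B}w_{y_1}\cdots w_{y_\ell}\;(x_1\;y_1)\cdots(x_\ell\;y_\ell).
\]
By Lemma~\ref{lem:norm}, we always have $\|P\|\le(4\gamma)^\ell$.

By \eqref{eq:moments} and independence, the mean of $w_{y_1}\cdots w_{y_\ell}$ is $2^{-\ell}$ if $y_1,\dots,y_\ell$ are distinct, and $0$ otherwise. Suppose that they are distinct. For each $x\le p$, the $d_x$ consecutive factors $(x\;y_j)$ multiply to a cycle of length $d_x+1$, and these $p$ cycles are disjoint. So $(x_1\;y_1)\cdots(x_\ell\;y_\ell)$ is conjugate to $\si$. It follows that
\[
\EE\big[\chi^\nu(P)\big]=2^{-\ell}\binom N\ell\,\ell!\;\chi^\nu(\si).
\]
The left-hand side has modulus at most $f^\nu(4\gamma)^\ell$, while
\[
\binom N\ell\,\ell!\ge\Big(\frac N\ell\Big)^\ell\Big(\frac\ell e\Big)^\ell\ge\Big(\frac m{2e}\Big)^\ell .
\]
Hence $|\chi^\nu(\si)|/f^\nu\le(8\gamma)^\ell(2e/m)^\ell=(16e\gamma/m)^\ell$. \qed

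\subsection{Proof of Theorem \ref{th:general}}
By the branching rule applied $n-k$ times, $V^\mu$ has multiplicity $f^{\la/\mu}$ in the restriction of $V^\la$ to $S_k$. By orthonormality, this multiplicity also equals $\frac1{k!}\sum_{\si\in S_k}\chi^\la(\si)\chi^\mu(\si)$. This gives Stanley's identity \cite[Theorem 3.1]{Stanley}, in the form used in \cite{DF}:
\[
A_{\la/\mu}=\sum_{j\ge0}A_j,\qquad\text{where}\quad
A_j:=\sum_{\substack{\si\in S_k\\ \ell_T(\si)=j}}\frac{\chi^\la(\si)}{f^\la}\frac{\chi^\mu(\si)}{f^\mu}.
\]

We next count the terms of $A_j$ in the standard way (compare \cite[Lemma 14]{FS}). Each permutation in $S_{q+1}$ arises exactly once from a permutation in $S_q$ by one of two operations. Either $q+1$ is added as a fixed point, which preserves $\ell_T$, or it is inserted in a cycle at one of $q$ places, which increases $\ell_T$ by one. So the number of $\si\in S_k$ with $\ell_T(\si)=j$ is
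\[
\sum_{1\le q_1<\dots<q_j\le k-1}q_1\cdots q_j\le\frac{\big(1+\dots+(k-1)\big)^j}{j!}\le\frac{(k^2/2)^j}{j!}.
\]
Applying Theorem~\ref{th:char} to $\la$ and to $\mu$, we obtain, for every $j\ge0$,
\[
|A_j|\le\frac1{j!}\left(\frac{k^2}2\cdot\frac{16e\,\alpha}n\cdot\frac{16e\,\beta}k\right)^j=\frac{z^j}{j!}.
\]
Summing over all $j$ gives $A_{\la/\mu}\le e^z$. Summing over $j\ge r+1$, and using $j!\ge(r+1)!\,(j-r-1)!$, gives the bound on the remainder. \qed

\begin{proof}[Proof of Theorems \ref{th:expansion} and \ref{th:upper}]
Take $\alpha=L\sqrt n$ and $\beta=L\sqrt k$ in Theorem~\ref{th:general}, so that $z=CL^2k^{3/2}n^{-1/2}$. The inequality $A_{\la/\mu}\le e^z$ is Theorem~\ref{th:upper}. If $k=o(n^{1/3})$, then $z\to0$ and the remainder is $\cO(z^{r+1})$, which is Theorem~\ref{th:expansion}.
\end{proof}

\section{Limitations of the method}
We have not tried to optimize the constants, and \eqref{eq:T} is numerically better than Theorem~\ref{th:char} when $\delta s/m$ is close to $1$. The order $\gamma/m$ in Theorem~\ref{th:char} is already attained on transpositions. Indeed, for a rectangle $\nu\vdash m$ with $q$ rows of length $\gamma\ge2q$, the contents sum to $m(\gamma-q)/2$. So for a transposition $\tau$,
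\[
\frac{\chi^\nu(\tau)}{f^\nu}=\frac{\gamma-q}{m-1}\ge\frac{\gamma}{2m}.
\]

Like the proof in \cite{DF}, ours ignores the signs of the $A_j$. The lower bound $A_{\la/\mu}\ge1-ze^z$ contained in Theorem~\ref{th:general} is therefore useful only for small $z$, and we do not address the lower bound of \cite[Conjecture 6]{DF} outside that range.

\begin{thebibliography}{99}

\bibitem{Biane}
P.~Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. 138 (1998), 126--181.

\bibitem{DF}
J.~Dousse and V.~F\'eray, \emph{Asymptotics for skew standard Young tableaux via bounds for characters}, Proc. Amer. Math. Soc. 147 (2019), 4189--4203; arXiv:1710.05652.

\bibitem{FS}
V.~F\'eray and P.~\'Sniady, \emph{Asymptotics of characters of symmetric groups related to Stanley character formula}, Ann. of Math. (2) 173 (2011), 887--906.

\bibitem{Jucys}
A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974), 107--112.

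\bibitem{Macdonald}
I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MPP}
A.~H.~Morales, I.~Pak and G.~Panova, \emph{Asymptotics of the number of standard Young tableaux of skew shape}, European J. Combin. 70 (2018), 26--49.

\bibitem{Murphy}
G.~E.~Murphy, \emph{A new construction of Young's seminormal representation of the symmetric groups}, J. Algebra 69 (1981), 287--297.

\bibitem{OOS}
J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es and K.~Seip, \emph{The Sidon constant for homogeneous polynomials}, preprint, arXiv:0903.1455, 2009.

\bibitem{RS}
A.~Rattan and P.~\'Sniady, \emph{Upper bound on the characters of the symmetric groups for balanced Young diagrams and a generalized Frobenius formula}, Adv. Math. 218 (2008), 673--695.

\bibitem{Sagan}
B.~E.~Sagan, \emph{The Symmetric Group}, 2nd ed., Graduate Texts in Mathematics 203, Springer, 2001.

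\bibitem{Stanley}
R.~P.~Stanley, \emph{On the enumeration of skew Young tableaux}, Adv. in Appl. Math. 30 (2003), 283--294.

\bibitem{Thick}
L.~Teyssier, \emph{Bounds on skew dimensions and characters of symmetric groups via thick hook decompositions}, preprint, arXiv:2508.06770, 2025.

\bibitem{River}
L.~Teyssier, \emph{River ribbon tableaux and symmetric group characters}, preprint, arXiv:2610.18239, 2026.

\end{thebibliography}

\end{document}
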